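\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathscr M}
\newcommand{\ba}{\mathbf a}
\newcommand{\pr}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}

\title{The $L^p$-$L^q$ maximal regularity for the Beris-Edwards model\\ at an arbitrary state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
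We prove the maximal $L^p$-$L^q$ regularity for the Beris-Edwards model linearized at an arbitrary order tensor. The result holds for all $p,q\in(1,\infty)$, for all values of the parameters, and in every uniform $C^3$ domain with the Helmholtz decomposition. We determine the optimal angle of $\mathcal R$-sectoriality, and for constant coefficients in the half-space we obtain an estimate which is uniform in time. As applications, we prove the local well-posedness for large data, down to the scaling-critical regularity, and the asymptotic stability of nematic equilibria in the half-space.
\end{abstract}

\section{Introduction}

The subject of this paper is the Beris-Edwards model \cite{BE} of a nematic liquid crystal in a domain $\Omega\subseteq\R^N$, $N\ge2$:
\begin{equation}\label{BE}
\left\{\begin{array}{ll}
\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla\pr+\Div\big(S(Q)^*\mathbb H+\nabla Q\odot\nabla Q\big)=0&\text{in }(0,T)\times\Omega\\
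\partial_tQ+(u\cdot\nabla)Q-S(Q)\nabla u=\mathbb H,\quad \dv u=0&\text{in }(0,T)\times\Omega\\
u=h,\quad\partial_\nu Q=H&\text{on }(0,T)\times\partial\Omega\\
u(0)=u_0,\quad Q(0)=Q_0&\text{in }\Omega.
\end{array}\right.
\end{equation}
The unknowns are the velocity $u$, the pressure $\pr$ and the order tensor $Q$, which takes values in the space $S_0$ of symmetric traceless matrices. Given $\xi,a,b,c\in\R$, we put $\beta=2\xi/N$, $\mathcal L[M]=M-{\rm tr}(M)Id/N$ and
$$\mathbb H=\Delta Q-g(Q),\qquad g(Q)=aQ-b\mathcal L[Q^2]+c|Q|^2Q,\qquad[\nabla Q\odot\nabla Q]_{jk}=\partial_jQ:\partial_kQ.$$
If $M_s$ and $M_a$ are the symmetric and antisymmetric parts of $M$, the linear map $S(Q)\colon\R^{N\times N}\to S_0$ and its adjoint are
\begin{align*}
S(Q)M&=\xi(M_sQ+QM_s)+M_aQ-QM_a+\beta\mathcal L[M_s]-2\xi(Q+Id/N)(Q:M),\\
S(Q)^*\mathbb H&=(\xi+1)\mathbb HQ+(\xi-1)Q\mathbb H+\beta\mathbb H-2\xi(\mathbb H:Q)Q.
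\end{align*}
Thus \eqref{BE} is the system of \cite{BM24}, with the scalar $\beta\,\mathbb H:Q$ absorbed in the pressure.

For $\xi=0$, global weak solutions were constructed by Paicu and Zarnescu \cite{PZ}, and strong solutions in bounded domains by Abels, Dolzmann and Liu \cite{ADL16} and by Xiao \cite{X}. For general $\xi$, bounded domains were treated in the $L^2$ setting in \cite{ADL14,LW}. Hieber, Hussein and Wrona \cite{HHW} treated them in the $L^p$-$L^2$ setting, with $N=2,3$ and $p>4/(4-N)$, by a numerical range argument.

For $q\ne2$ and general $\xi$, the known results concern the linearization at $Q=0$ with $a>0$. The whole space was studied in \cite{SS19,MS}. Barbera and Murata \cite{BM24} proved the maximal $L^p$-$L^q$ regularity in $\R^N_+$ for $2/p+1/q<2$, and deduced the local well-posedness for small data when $p>2$ and $q>N$. They reached small resolvent parameters in \cite{BM25}, and with Shibata \cite{BMS} they obtained global solutions near $Q=0$. Recently Barbera, Georgiev, Murata and Shibata \cite{BGMS} constructed local solutions in $\R^N$ and $\R^N_+$, $N=2,3$, for large data in $H^1\times H^2$, by the energy method. As they point out, the terms $Q\nabla^3Q$ and $Q\nabla^2u$ obstruct a large-data argument based on the $L^p$-$L^q$ theory at $Q=0$.

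Here we develop the $L^p$-$L^q$ theory at every state. We consider
\begin{equation}\label{lin}
\left\{\begin{array}{ll}
\partial_tu-\Delta u+\nabla\pr+\Div\big(S^*(\Delta-\ba)Q\big)=f,\quad\dv u=0&\text{in }\R_+\times\Omega\\
\partial_tQ-(\Delta-\ba)Q-S\nabla u=G&\text{in }\R_+\times\Omega\\
u=h,\quad\partial_\nu Q=H&\text{on }\R_+\times\partial\Omega\\
u(0)=u_0,\quad Q(0)=Q_0&\text{in }\Omega,
\end{array}\right.
\end{equation}
where $Q$ takes values in a Euclidean space $E$, $\ba\in\mathcal L(E)$, and $S(x)\colon\R^{N\times N}\to E$ is an \emph{arbitrary} real linear map. The system of \cite{BM24} is the case $E=S_0$, $S=S(0)$, $\ba=a$.

\subsection{Notations}

We write $(\nabla u)_{jk}=\partial_ku_j$, $(\Div M)_j=\sum_k\partial_kM_{jk}$, $(v\otimes n)_{jk}=v_jn_k$, $x=(x',x_N)$ and
$$\Sigma_{\theta,r}=\{\lambda\in\mathbb C\mid|\arg\lambda|<\pi-\theta,\ |\lambda|>r\}.$$
Function spaces are taken over $\Omega$, and their target spaces are omitted. $BUC$ is the space of bounded uniformly continuous functions. Throughout,
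$$p,q\in(1,\infty),\qquad 1/p<\mu\le1,\qquad s=2(\mu-1/p).$$
We write $v\in L^p_\mu$ if $t^{1-\mu}v\in L^p$, so $\mu=1$ is the unweighted case. For $T\in(0,\infty]$ we set
$$\F^k_T=L^p_\mu((0,T);W^{k,q}),\qquad\E^k_T=\{v\in\F^{k+2}_T\mid\partial_tv\in\F^k_T\},\qquad\E_T=\E^0_T\times\E^1_T.$$
We also put $B^s=B^s_{q,p}$ and $B^s_0=(L^q,W^{2,q}\cap W^{1,q}_0)_{s/2,p}$. By \cite{Gu}, $B_0^s=B^s$ if $s<1/q$, while $B^s_0$ consists of the elements of $B^s$ with zero trace if $s>1/q$. The closure in $L^q$ of the solenoidal test fields is $J_q$. We make two hypotheses.

\begin{itemize}
\item[($\Omega$)] $\Omega=\R^N$, or $\Omega$ is a uniform $C^3$ domain: in a ball of fixed radius around any boundary point it is given, after a rigid motion, by $x_N>\varphi(x')$, with $\varphi(0)=0$, $\nabla\varphi(0)=0$ and $\|\varphi\|_{C^3}$ uniformly bounded. Moreover, the Helmholtz projection $\PP\colon L^q\to J_q$ exists.
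\item[(S)] $S\in L^\infty$, and $\nabla S\in L^\infty+L^m$ for some $m>N$ with $m\ge q$. In particular $S$ is uniformly continuous.
\end{itemize}
The half-space and all bounded or exterior $C^3$ domains satisfy ($\Omega$) for every $q$. We extend the outer normal $\nu$ to a field with two bounded derivatives. In \eqref{BE} and \eqref{lin}, $\dv u=0$ means $u(t)\in J_q$, and the pressure is taken modulo functions of $t$.

\subsection{$\mathcal R$-boundedness and main results}

\begin{defn}
The data $(u_0,Q_0,h,H)$ are \emph{admissible} if $h,H\in\E^0_\infty$, $h\cdot\nu=0$ on $\partial\Omega$, $u_0\in J_q\cap B^s$, $Q_0\in B^{1+s}$ and
$$u_0-h(0)\in B^s_0,\qquad\nu\cdot\nabla Q_0-H(0)\in B^s_0.$$
The sum of the corresponding norms is denoted by $\mathcal I(u_0,Q_0,h,H)$.
\end{defn}

\begin{thm}\label{t.max}
Assume {\rm($\Omega$)} and {\rm(S)}. There is $\gamma_0>0$ with the following property. Let $\gamma\ge\gamma_0$, let $e^{-\gamma t}(f,G)\in\F^0_\infty\times\F^1_\infty$, and let $(u_0,Q_0,e^{-\gamma t}h,e^{-\gamma t}H)$ be admissible. Then \eqref{lin} has a unique solution with $e^{-\gamma t}(u,Q)\in\E_\infty$, and
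$$\|e^{-\gamma t}(u,Q)\|_{\E_\infty}+\|e^{-\gamma t}\nabla\pr\|_{\F^0_\infty}\le C_\gamma\left[\|e^{-\gamma t}(f,G)\|_{\F^0_\infty\times\F^1_\infty}+\mathcal I(u_0,Q_0,e^{-\gamma t}h,e^{-\gamma t}H)\right].$$
\end{thm}

Compared with \cite[Theorem 1.2.2]{BM24}, the state and the domain are general, time weights are allowed, and the conditions $a>0$ and $2/p+1/q<2$ are dropped. The $H^{1/2}_p$ norms appearing there follow by interpolation.

For the resolvent problem, let
$$X_0=J_q\times W^{1,q},\qquad X_1=\{(u,Q)\in(J_q\cap W^{2,q})\times W^{3,q}\mid u=0,\ \partial_\nu Q=0\text{ on }\partial\Omega\},$$
and define $\A\colon X_1\to X_0$ by
$$\A(u,Q)=\big(-\PP\Div\T,\ -(\Delta-\ba)Q-S\nabla u\big),\qquad\T=\nabla u-S^*(\Delta-\ba)Q.$$
A family of operators is $\mathcal R$-bounded if $\|\sum r_jT_jx_j\|_{L^2(0,1)}\le C\|\sum r_jx_j\|_{L^2(0,1)}$ for all finite choices of $T_j$ in the family and of vectors $x_j$, where $r_j$ are the Rademacher functions. We set
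$$\kappa(S)=\max\{|S(v\otimes n)|\mid v,n\in\R^N,\ |v|=|n|=1,\ v\cdot n=0\},\qquad\omega=\arctan\sup_{x\in\Omega}\kappa(S(x)).$$

\begin{thm}\label{t.res}
Assume {\rm($\Omega$)} and {\rm(S)}. If $\omega<\theta<\pi/2$, there is $r>0$ such that $\lambda+\A$ is invertible for $\lambda\in\Sigma_{\theta,r}$ and $\{\lambda(\lambda+\A)^{-1}\mid\lambda\in\Sigma_{\theta,r}\}$ is $\mathcal R$-bounded on $X_0$. If $0<\theta<\omega$, there is no $r$ for which this family exists and is bounded.
\end{thm}

Since $\kappa(S(0))=|\beta|/\sqrt2$, this shows in particular that the angle found in \cite{BM24} is optimal. For constant coefficients in the half-space the exponential weight can be removed.

\begin{thm}\label{t.half}
Let $\Omega=\R^N_+$, let $S$ be constant and let $\ba$ be symmetric and positive semidefinite. Then Theorem \ref{t.max} holds with any $\gamma_0>0$. If $u_0,Q_0,h,H$ vanish, then, with $C$ independent of $T<\infty$,
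$$\|(\partial_tu,\nabla^2u,\nabla\pr,\partial_t\nabla Q,\nabla^3Q,\ba\nabla Q)\|_{\F^0_T}\le C\|(f,\nabla G)\|_{\F^0_T}.$$
\end{thm}

For $S=S(0)$, $\ba=a>0$ and $\mu=1$ this estimate is due to \cite{BM25,BMS}. At a nematic equilibrium $\ba$ has a kernel, which the theorem allows. We now turn to \eqref{BE}, and fix $Q_\infty\in S_0$ with $g(Q_\infty)=0$, for instance $Q_\infty=0$.

\begin{thm}\label{t.loc}
Assume {\rm($\Omega$)}, let $\xi,a,b,c\in\R$, and let
$$\frac2p+\frac Nq<3,\qquad s\ge\frac Nq-1.$$
If $(u_0,Q_0-Q_\infty,h,H)$ is admissible and $Q_0\in BUC$, there is $T>0$ such that \eqref{BE} has a unique solution with $(u,Q-Q_\infty)\in\E_T$ and $\nabla\pr\in\F^0_T$. Moreover $Q\in C([0,T];BUC)$.
\end{thm}

No smallness is required. The index $s=N/q-1$ is critical for the scaling $(u,Q)\mapsto(ku,Q)(k^2t,kx)$ of the principal part, and for larger $s$ the condition $Q_0\in BUC$ is automatic. The choice $\mu=1$ includes the exponents of \cite{BM24} and of \cite{HHW}, and the case $p=q=2$ of \cite{BGMS}.

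We call $Q_\infty$ \emph{normally stable} if the symmetric map $g'(Q_\infty)$ is positive semidefinite and its kernel is the tangent space at $Q_\infty$ of a smooth manifold of zeros of $g$. One example is $Q_\infty=0$ with $a>0$. Another, for $N=3$, $b,c>0$ and $b^2>24ac$, is the nematic state
$$Q_\infty=\sigma(n\otimes n-Id/3),\qquad|n|=1,\qquad\sigma=\frac{b+\sqrt{b^2-24ac}}{4c}.$$
In this case $g'(Q_\infty)$ vanishes on the rotations of $n$, and its other eigenvalues are $b\sigma$ and $\sigma(4c\sigma-b)/3$.

\begin{thm}\label{t.glob}
Let $\Omega=\R^N_+$, $h=H=0$, $q<N$, $2/p+N/q<3$ and $s=N/q-1$. Let $Q_\infty$ be normally stable. If the data are as in Theorem \ref{t.loc} and
$$\eps:=\mathcal I(u_0,Q_0-Q_\infty,0,0)+\|(u_0,\nabla Q_0)\|_{L^N}+\|Q_0-Q_\infty\|_{L^\infty}$$
is small enough, then the solution is global. The quantity $\|(u,\nabla Q)(t)\|_{L^N}+\|Q(t)-Q_\infty\|_{L^\infty}$ is bounded by $C\eps$ and tends to $0$ as $t\to\infty$.
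\end{thm}

The global results of \cite{BMS,BGMS} concern $Q_\infty=0$ and use subcritical norms. Dirichlet conditions for $Q$ and anisotropic elastic energies are not treated here.

We use no explicit solution formula. When the tangential frequency is small compared with the square root of the time frequency, the tangential gradient of the pressure is small, and the rest of the system can be solved by reflection. For the other frequencies we use compactness and an energy identity. Checking the Lopatinskii-Shapiro condition by such an identity is an idea found in \cite{BM24} and, for the Ericksen-Leslie system, in \cite{HP,HLW}. The use of time weights to reach critical spaces follows \cite{PSW}.

Section 2 contains the half-space estimate. In Section 3 we localize it and prove Theorem \ref{t.res}. Theorems \ref{t.max} and \ref{t.half} are proved in Section 4, and the nonlinear results in Section 5.

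\section{The Fourier system in the half-space}
\subsection{Setting and Fourier multipliers}

In this section $\Omega=\R^N_+$, $S$ is constant and $\ba=\ba^*\ge0$. We fix $K_0,\kappa_0$ with $|S|\le K_0$ and $\kappa(S)\le\kappa_0$, and $z\in\mathbb C$ with $|z|=1$ and $|\arg z|<\pi/2-\arctan\kappa_0$. For $\gamma>0$ we put
$$D_t=z(\partial_t+\gamma),\qquad\|v\|=\|v\|_{L^q(\R\times\R^N_+)},\qquad[v]=\|D_tv\|+\|\nabla^2v\|.$$
Constants do not depend on $\gamma$, and they depend on $S$ only through $K_0$ and $\kappa_0$.

\begin{prop}\label{p.half}
Let $u\in W^{1,q}(\R;L^q)\cap L^q(\R;W^{2,q})$, $Q\in W^{1,q}(\R;W^{1,q})\cap L^q(\R;W^{3,q})$ and $\nabla\pr\in L^q(\R\times\R^N_+)$ satisfy, with $W=(\Delta-\ba)Q$,
\begin{equation}\label{hs}
\left\{\begin{array}{ll}
D_tu-\Delta u+\nabla\pr+\Div(S^*W)=f,\quad\dv u=d&\text{in }\R\times\R^N_+\\
D_tQ-W-S\nabla u=G&\text{in }\R\times\R^N_+\\
u=0,\quad\partial_NQ=0&\text{for }x_N=0.
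\end{array}\right.
\end{equation}
Then
$$[u]+[\nabla Q]+\|\ba\nabla Q\|+\|\nabla\pr\|\le C\D,\qquad\D:=\|f\|+\|\nabla G\|+\|\nabla d\|+\|(I-\PP)D_tu\|.$$
\end{prop}

Let $\tau$ and $\eta=(\eta',\eta_N)$ be the variables dual to $t$ and $x$, and let $A=|\eta'|$. The symbol $\lambda=z(\gamma+i\tau)$ of $D_t$ lies in $\Gamma=\{|\arg\lambda|\le\pi/2+|\arg z|\}\cup\{0\}$. By the choice of $z$,
\begin{equation}\label{sector}
|\lambda+w|\ge c(|\lambda|+|w|)\qquad\text{if }\lambda\in\Gamma,\ |\arg w|\le\arctan\kappa_0.
\end{equation}
A symbol $m$ on $\R^n$ belongs to $\M$ if $\|m\|_\M=\max_{\alpha\in\{0,1\}^n}\sup|y^\alpha\partial_y^\alpha m(y)|$ is finite, the supremum being taken off the coordinate hyperplanes. By the Marcinkiewicz theorem \cite[Chapter IV]{St}, $m$ is then an $L^q$ multiplier of norm at most $C\|m\|_\M$. The class $\M$ is stable under products, bounded inverses and composition with smooth functions. Since $|\tau\partial_\tau\lambda|\le|\lambda|$, all the bounds in $\M$ below are uniform in $\gamma$. We fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

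The odd extension of $u$ is in $W^{2,q}$ and the even extension of $Q$ is in $W^{3,q}$. Cutting off and mollifying them, and approximating $\nabla\pr$ by gradients of test functions, we may assume $u,\pr,Q\in C_c^\infty(\R\times\overline{\R^N_+})$. Applying a multiplier of $\M$ in the variables $(t,x')$ gives another solution of \eqref{hs}, with all derivatives in $L^2\cap L^q$. Below, a \emph{solution} is of this type, and its \emph{frequencies} are the support of its Fourier transform in $(t,x')$.

By \eqref{sector}, the symbols $(\lambda,\eta_j\eta_k,\ba)(\lambda+\ba+|\eta|^2)^{-1}$ are in $\M$. The even extension of the equation for $Q$ therefore gives, for $k=1,\dots,N$,
\begin{equation}\label{heat}
[Q]+\|\ba Q\|\le C(\|G\|+\|\nabla u\|),\qquad[\partial_kQ]+\|\ba\partial_kQ\|\le C(\|\partial_kG\|+\|\partial_k\nabla u\|).
\end{equation}
With $\T=\nabla u-S^*W$ we have
\begin{equation}\label{proj}
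\nabla\pr=(I-\PP)(f-D_tu+\Div\T),\qquad D_tu=(I-\PP)D_tu+\PP(f+\Div\T).
\end{equation}
Consequently
\begin{equation}\label{red}
[u]+[\nabla Q]+\|\ba\nabla Q\|+\|\nabla\pr\|\le C(\D+\|\nabla^2u\|),
\end{equation}
and it remains to prove $\|\nabla^2u\|\le C\D$.

\subsection{Small tangential frequencies}

\begin{lem}\label{l.press}
Let $b\in W^{1,q}(\R^N_+;\mathbb C^N)$, $0<\eps<1$ and $j<N$. Then
$$\big\|\big((I-\PP)\partial_Nb\big)_j\big\|_{L^q}\le C\big(\eps^{1-1/q}\|\partial_Nb\|_{L^q}+\eps^{-1/q}\|\nabla'b\|_{L^q}\big).$$
\end{lem}
\begin{proof}
Let $b_\eps(x)=b(x',\eps x_N)$. The contribution of $b_\eps$ is bounded by $C\|\partial_Nb_\eps\|_{L^q}=C\eps^{1-1/q}\|\partial_Nb\|_{L^q}$. Recall that $(I-\PP)F=\nabla\Delta^{-1}\dv\widetilde F$, where $\widetilde F'$ is the even and $\widetilde F_N$ the odd extension. The field $e=b-b_\eps$ has zero trace. Hence its extension $\check e$ with the opposite parities is in $W^{1,q}(\R^N)$, and $\widetilde{\partial_Ne}=\partial_N\check e$. It follows that
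$$\big((I-\PP)\partial_Ne\big)_j=\partial_N\Delta^{-1}\dv\partial_j\check e,$$
whose norm is at most $C\|\partial_je\|_{L^q}\le C\eps^{-1/q}\|\nabla'b\|_{L^q}$.
\end{proof}

\begin{lem}\label{l.low}
There is $\eps>0$ such that $\|\nabla^2u\|\le C\D$ for every solution with frequencies in $\{A^2\le2\eps^2|\lambda|\}$.
\end{lem}
\begin{proof}
Put $\N=\|\nabla^2u\|$. Until the last line, constants do not depend on $\eps\in(0,1)$. For $j<N$, the symbol $\chi(A^2/(2\eps^2|\lambda|))\eta_j\eta_k(\lambda+|\eta|^2)^{-1}$ has norm at most $C\eps$ in $\M$. Using the odd extension of $u$, we get $\|\nabla'\nabla u\|\le C\eps[u]$. By \eqref{red}, \eqref{heat} and $\partial_Nu_N=d-\dv'u'$,
\begin{equation}\label{small}
\|\nabla'\nabla u\|+\|\nabla\partial_Nu_N\|+\|\nabla'W\|+\|\nabla'\T\|\le C(\D+\eps\N).
\end{equation}
We apply Lemma \ref{l.press} to the last column of $\T$ in \eqref{proj}. Since $\|\partial_N\T\|\le C(\D+\N)$, we obtain
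\begin{equation}\label{smallp}
\|\nabla'\pr\|\le C\big(\eps^{-1/q}\D+\eps^{1-1/q}\N\big).
\end{equation}

For $v\in\mathbb C^{N-1}$ let $S_Nv=S((v,0)\otimes e_N)$, so that $|S_Nv|\le\kappa_0|v|$. The equations for $u'$ and $Q$ can be written as
$$(D_t-\Delta)u'+S_N^*\partial_NW=f_1,\qquad D_tQ-W-S_N\partial_Nu'=G_1.$$
Here $f_1-f'$ is a linear combination of $\nabla'\pr$ and $\nabla'W$, and $G_1-G$ is a linear combination of $\nabla'u$ and $\partial_Nu_N$. Thus $\|f_1\|+\|\nabla G_1\|$ is bounded by the right-hand side of \eqref{smallp}.

This system is preserved if we extend $u',f_1$ oddly and $Q,G_1$ evenly. We take the Fourier transform in all the variables and eliminate $Q$. With $\Xi=|\eta|^2+\ba$ and $\Theta=\Xi(\lambda+\Xi)^{-1}\in\M$, the result is
$$m\,\widehat{u'}=\widehat f_1+S_N^*\Theta\,i\eta_N\widehat G_1,\qquad m=\lambda+|\eta|^2+\eta_N^2S_N^*\Theta S_N.$$
Given $v$, let $e=\eta_NS_Nv$ and $y=(\lambda+\Xi)^{-1}e$. Since $\langle e,\Xi y\rangle=\lambda\langle y,\Xi y\rangle+|\Xi y|^2$, we have
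$$\langle mv,v\rangle=\lambda\big(|v|^2+\langle y,\Xi y\rangle\big)+w,\qquad w=|\eta|^2|v|^2+|\Xi y|^2-2i\,{\rm Im}\langle e,\Xi y\rangle.$$
As $|e|\le\kappa_0|\eta||v|$, we have $|{\rm Im}\,w|\le\kappa_0{\rm Re}\,w$, and \eqref{sector} gives $|mv|\ge c(|\lambda|+|\eta|^2)|v|$. So $(\lambda+|\eta|^2)^{-1}m\in\M$ has a bounded inverse, and $\|\nabla^2u'\|\le C(\|f_1\|+\|\nabla G_1\|)$. Together with \eqref{small}, this yields $\N\le C(\eps^{-1/q}\D+\eps^{1-1/q}\N)$. It suffices to choose $\eps$ small.
\end{proof}

\subsection{Large tangential frequencies}

We need the next lemma for a general viscosity tensor.

\begin{lem}\label{l.high}
Let $K\ge1$. In \eqref{hs} replace $\Delta u$ by $\Div(\mathbb M\nabla u)$, where $\mathbb M$ is a symmetric operator on $\R^{N\times N}$ with $1\le\mathbb M\le K$. Every solution with frequencies in $\{|\lambda|+|\ba|\le KA^2\}$ satisfies
$$\|\nabla^2u\|\le C_K(\|f\|+\|\nabla G\|+\|\nabla d\|).$$
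\end{lem}
\begin{proof}
\emph{Step 1: a first order system.} Substituting $W=D_tQ-S\nabla u-G$, the first equation becomes
$$D_tu-\Div\big((\mathbb M+S^*S)\nabla u\big)+\nabla\pr+\Div(S^*D_tQ)=f+\Div(S^*G).$$
Let the hat denote the Fourier transform in $(t,x')$, and put
$$Y=(A\widehat u,\ \partial_N\widehat u',\ \widehat\pr,\ A^2\widehat Q,\ A\partial_N\widehat Q).$$
The divergence equation gives $\partial_N\widehat u_N$ and $\partial_N^2\widehat u_N$. The tangential equations then give $\partial_N^2\widehat u'$, because its coefficient is, up to sign, a symmetric matrix $\ge1$. The normal equation gives $\partial_N\widehat\pr$, and the equation for $Q$ gives $\partial_N^2\widehat Q$. By homogeneity the system takes the form
\begin{equation}\label{ode}
\partial_NY=A\,\mathbb A(\zeta)Y+F,\qquad BY(0)=0,\qquad\zeta=(\lambda/A^2,\eta'/A,\ba/A^2,S,\mathbb M).
\end{equation}
The matrix $\mathbb A$ is smooth in $\zeta$, and $B$ selects the first and the last block of $Y$. The vector $F$ is a combination of $\widehat f,A\widehat G,\partial_N\widehat G,A\widehat d,\partial_N\widehat d$ with coefficients smooth in $\zeta$.

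The symbol $\phi=\chi((|\lambda|+|\ba|)/(KA^2))$ is in $\M$ and equals $1$ on the frequencies of the solution. On its support, $\zeta$ lies in the compact set $\mathcal K$ of all $(\lambda,\eta',\ba,S,\mathbb M)$ with
$$\lambda\in\Gamma,\quad|\eta'|=1,\quad\ba\ge0,\quad|\lambda|+|\ba|\le2K,\quad|S|\le K_0,\quad\kappa(S)\le\kappa_0,\quad1\le\mathbb M\le K.$$
Any smooth function of $\zeta$ near $\mathcal K$, multiplied by $\phi$, is in $\M$.

\emph{Step 2: uniqueness.} Let $\zeta\in\mathcal K$. We claim that $Y'=\mathbb A(\zeta)Y$ has no nonzero solution of the form $e^{i\eta_Nx_N}Y(0)$ with $\eta_N$ real, and no nonzero decaying solution with $BY(0)=0$.

Such a solution corresponds to a solution $(u,\pr,Q)$ of the homogeneous system in which $\nabla=(i\eta',\partial_N)$. In the first case we use the pointwise scalar product, and in the second that of $L^2(\R_+)$. We multiply the first equation by $u$ and the equation for $Q$ by $-W$, and add:
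$$\lambda\big(|u|^2+|\nabla Q|^2+\langle\ba Q,Q\rangle\big)+w=0,\qquad w=\langle\mathbb M\nabla u,\nabla u\rangle+|W|^2+2i\,{\rm Im}\langle S\nabla u,W\rangle.$$
We have $|S\nabla u|\le\kappa_0|\nabla u|$. For a plane wave this follows from $u\cdot\eta=0$, by taking real and imaginary parts. In the second case we extend $u$ by zero, which keeps it solenoidal, and use the Plancherel identity. Thus $|{\rm Im}\,w|\le\kappa_0{\rm Re}\,w$, and \eqref{sector} forces $w=0$. Since $|\eta'|=1$, we get in turn $u=0$, $W=0$, $Q=0$ and $\pr=0$. This proves the claim.

Hence $\mathbb A$ has no imaginary eigenvalue on $\mathcal K$, and its spectral projections $\Pi_\pm$ for the half-planes $\pm{\rm Re}>0$ are smooth near $\mathcal K$. Moreover $B$ is injective on the range of $\Pi_-$. So
$$L=(B^*B+\Pi_+^*\Pi_+)^{-1}B^*$$
is smooth near $\mathcal K$, and $LB=I$ on that range. By the Cauchy integral formula and compactness, every derivative in $(\zeta,y)$ of $e^{\mp y\mathbb A}\Pi_\pm$ is $O(e^{-cy})$ for $y\ge0$, uniformly on $\mathcal K$.

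\emph{Step 3: the estimate.} Write $\|Y\|_*$ for the $L^q$ norm of the inverse transform of $Y$. Extend $F$ by zero, and let $Y_0$ be the $L^2$ solution of the differential equation in \eqref{ode} on the whole line. The map $F\mapsto AY_0$ has the symbol $\phi\,(i\eta_N/A-\mathbb A)^{-1}$. This is in $\M$, because $|(iy-\mathbb A)^{-1}|\le C/(1+|y|)$ for real $y$. Hence $\|AY_0\|_*\le C\|F\|_*$.

The difference $Y-Y_0$ is a decaying solution of the homogeneous equation, and $Y_0(0)=-\int_0^\infty e^{-Ay\mathbb A}\Pi_+F(y)\,dy$. Using $BY(0)=0$, we find
$$A(Y-Y_0)(x_N)=\int_0^\infty k(x_N,y)F(y)\,dy,\qquad k=\phi\,A\,e^{Ax_N\mathbb A}\Pi_-LBe^{-Ay\mathbb A}\Pi_+.$$
As a symbol in $(\tau,\eta')$,
$$\|k(x_N,y)\|_\M\le C\sup_{A>0}Ae^{-cA(x_N+y)/2}\le\frac C{x_N+y}.$$
By Hilbert's inequality, the kernel $(x_N+y)^{-1}$ defines a bounded operator on $L^q(\R_+)$. So $\|AY\|_*\le C\|F\|_*$, and \eqref{ode} gives the same bound for $\partial_NY$. The quantities $AY$, $\partial_NY$ and $\nabla d$ control $\nabla^2u$, and $\|F\|_*\le C(\|f\|+\|\nabla G\|+\|\nabla d\|)$.
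\end{proof}

\subsection{Proof of Proposition \ref{p.half}}

Fix $\eps$ as in Lemma \ref{l.low}. For $\delta>0$, we split the solution by the symbols
$$\phi_1=\chi\Big(\frac{A^2}{\eps^2|\lambda|}\Big),\qquad\phi_2=(1-\phi_1)\big(1-\chi(|\lambda|/\delta)\big),\qquad\phi_3=(1-\phi_1)\chi(|\lambda|/\delta).$$
They are in $\M$ and commute with $\PP$, so it suffices to bound each piece in terms of its own data. Lemma \ref{l.low} applies to the first piece. For the second we have $\delta\le|\lambda|\le\eps^{-2}A^2$, so Lemma \ref{l.high} applies with $K=\eps^{-2}(1+|\ba|/\delta)$.

For the third piece, $|\lambda|\le\eps^{-2}A^2$ and $|\lambda|\le2\delta$. Let $\Pi$ be the orthogonal projection onto the range of $\ba$. We insert $\Pi W=\Pi(D_tQ-G-S\nabla u)$ in the first equation. Then $(u,\pr,(I-\Pi)Q)$ solves the system of Lemma \ref{l.high} with viscosity $I+S^*\Pi S$, with coupling $(I-\Pi)S$, with $0$ in place of $\ba$, and with right-hand sides
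$$f-\Div S^*\Pi(D_tQ-G),\qquad(I-\Pi)G,\qquad d.$$
That lemma applies with $K$ independent of $\delta$. By the restriction on $|\lambda|$ and \eqref{red},
$$\|D_t\Pi\nabla Q\|\le C\delta\|\Pi\nabla Q\|\le C\delta\|\ba\nabla Q\|\le C\delta(\D+\|\nabla^2u\|).$$
Therefore $\|\nabla^2u\|\le C\D+C\delta(\D+\|\nabla^2u\|)$, and we conclude by fixing $\delta$ small.\qed

\section{Resolvent estimate}

From now on we assume ($\Omega$) and (S).

\subsection{Technical lemmas}

\begin{lem}\label{l.lift}
There is a linear operator $\Lambda$, bounded from $L^q$ to $W^{1,q}_0$ and from $W^{2,q}$ to $W^{3,q}$, such that $\nabla\Lambda w=w\nu$ on $\partial\Omega$ for $w\in W^{2,q}$. In $\R^N_+$ there is a linear operator $\Lambda_0$, preserving boundedness of supports, such that
$$\|\nabla^{k+1}\Lambda_0w\|_{L^q}\le C\|\nabla^kw\|_{L^q}\quad(k=0,1,2),\qquad\Lambda_0w=0,\quad\partial_N\Lambda_0w=w\quad\text{for }x_N=0.$$
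\end{lem}
\begin{proof}
For $\rho\in C_c^\infty(\R^{N-1}\times(1,2))$ let
$$M_\rho w(x)=\int\rho(y)\,w(x'+x_Ny',x_Ny_N)\,dy.$$
By Minkowski's inequality $\|\nabla^kM_\rho w\|_{L^q}\le C\|\nabla^kw\|_{L^q}$, and the trace of $M_\rho w$ is that of $(\int\rho)w$. Take $\int\rho=1$ and $\Lambda_0w=x_NM_\rho w$. A change of variables shows that $\partial_j\Lambda_0w=M_{\rho_j}w$, where $\rho_j=-\partial_j\rho$ for $j<N$ and $\rho_N=(1-N)\rho-y\cdot\nabla\rho$. Since $\int\rho_j=\delta_{jN}$, the properties of $\Lambda_0$ follow.

To construct $\Lambda$, split $w$ near $\partial\Omega$ by a uniform partition of unity. Multiply each piece by $-(1+|\nabla\varphi|^2)^{-1/2}$, apply $\Lambda_0$ in the coordinates $(x',x_N-\varphi(x'))$, cut off outside the support of the piece, and sum.
\end{proof}

\begin{lem}\label{l.P}
$\PP$ is bounded on $W^{1,q}$ and $W^{2,q}$. With $|\T|_\partial=\|\T\|_{L^q(\Omega)}+\|\T\|_{L^q(\partial\Omega)}$, we have for $\T\in W^{1,q}$ and $w\in W^{1,q'}$
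$$|\langle\PP\Div\T,w\rangle|+|\langle(I-\PP)\Div\T,w\rangle|\le C|\T|_\partial\|w\|_{W^{1,q'}}.$$
\end{lem}
\begin{proof}
If $\nabla\psi=(I-\PP)v$, then $\Delta\psi=\dv v$ and $\partial_\nu\psi=v\cdot\nu$ in the weak sense. Local regularity for the Neumann problem \cite{ADN} and the Poincar\'e inequality give
$$\|\nabla\psi\|_{W^{k,q}(\Omega\cap B)}\le C\big(\|v\|_{W^{k,q}(\Omega\cap2B)}+\|\nabla\psi\|_{L^q(\Omega\cap2B)}\big),\qquad k=1,2,$$
on balls $B$ of a fixed size. Summing over a covering proves the first statement. It also applies to $\PP^*$, which is the Helmholtz projection of $L^{q'}$. For the inequality, move the projection onto $w$, integrate by parts and use the trace theorem.
\end{proof}

\begin{lem}\label{l.extra}
Let $B$ be a densely defined operator in a Banach space $X$. Suppose that $\lambda+B$ is invertible with $\|\lambda(\lambda+B)^{-1}\|\le K$ for ${\rm Re}\,\lambda\ge0$, and that
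$$\|U'\|_{L^q(\R;X)}\le K\|U'+BU\|_{L^q(\R;X)}\qquad\forall U\in W^{1,q}(\R;X)\cap L^q(\R;D(B)).$$
Then for $F\in L^p_\mu(\R_+;X)$ the problem $U'+BU=F$, $U(0)=0$ has a unique solution, and
$$\|U'\|_{L^p_\mu(\R_+;X)}+\|BU\|_{L^p_\mu(\R_+;X)}\le C(K,p,q,\mu)\|F\|_{L^p_\mu(\R_+;X)}.$$
\end{lem}
\begin{proof}
The operator $-B$ generates an exponentially decaying analytic semigroup, with $t\|Be^{-tB}\|+t^2\|B^2e^{-tB}\|\le C(K)$. For $F\in C_c^\infty(\R;X)$ the hypothesis applies to $U(t)=\int_0^\infty e^{-\sigma B}F(t-\sigma)\,d\sigma$. So $F\mapsto BU$ is bounded on $L^q(\R;X)$, and it has the Calder\'on-Zygmund kernel $Be^{-tB}\mathbf 1_{t>0}$. Such an operator is bounded on $L^p(\R,w\,dt;X)$ for every Muckenhoupt weight $w\in A_p$, with a norm controlled by these constants \cite{RRT}. We take $w=|t|^{p(1-\mu)}$. Uniqueness follows from Duhamel's formula.
\end{proof}

\subsection{Localization}

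\begin{prop}\label{p.apriori}
Let $|z|=1$ and $|\arg z|<\pi/2-\omega$. There are $C,\gamma_0>0$ such that, for $\gamma\ge\gamma_0$ and $U\in W^{1,q}(\R;X_0)\cap L^q(\R;X_1)$,
\begin{equation}\label{apriori}
\|D_tU\|_{L^q(\R;X_0)}+\|U\|_{L^q(\R;X_1)}\le C\|(D_t+\A)U\|_{L^q(\R;X_0)}.
\end{equation}
The same constants work for the coefficients $(\vartheta S,\vartheta\ba)$, $0\le\vartheta\le1$. For $z=1$, the constant $C$ depends on $S$ only through a bound for $\|S\|_{L^\infty}$ and a modulus of continuity.
\end{prop}
\begin{proof}
Let $U=(u,Q)$, $(f,G)=(D_t+\A)U$ and $\nabla\pr=(I-\PP)\Div\T$, so that $D_tu=f+\PP\Div\T$. We collect the lower order terms in
$$\ell=(1+|\nabla S|)\big(|u|+|\nabla u|+|Q|+|\nabla Q|+|\nabla^2Q|\big).$$
By (S) and the H\"older, Gagliardo-Nirenberg and trace inequalities, for every $\eps>0$
\begin{equation}\label{lot}
\|\ell\|_{L^q}+|\T|_\partial\le\eps\|U\|_{X_1}+C_\eps\|U\|_{X_0}.
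\end{equation}
Only $C_\eps$ will depend on $\nabla S$. Note also that $|D_tQ|\le|G|+C\ell$.

\emph{Step 1: local estimates.} Cover $\overline\Omega$ by balls $B_j$ with bounded overlap and radii comparable to a small $r$, each contained in $\Omega$ or centred on $\partial\Omega$. Choose $\chi_j\in C_c^\infty(B_j)$, with bounds uniform in $j$, such that the sets $\{\chi_j=1\}$ cover $\overline\Omega$. Let $\Omega_j=\Omega\cap B_j$, let $c_j(t)$ be the mean of $\pr$ over $\Omega_j$, and let $S_j$ be the value of $S$ at the centre.

A rotation changes neither the form of the system nor $|S|$ and $\kappa(S)$. So in a boundary ball we may use the coordinates of ($\Omega$), in which $|\nabla\varphi|\le Cr$. With $\Phi(x)=(x',x_N-\varphi(x'))$, define on $\R\times\R^N_+$
$$v_j\circ\Phi=\chi_j(\nabla\Phi)u,\qquad\pr_j\circ\Phi=\chi_j(\pr-c_j),\qquad V_j\circ\Phi=\chi_jQ.$$
Then $(\dv v_j)\circ\Phi=\nabla\chi_j\cdot u$. For $x_N=0$ we have $v_j=0$ and $\partial_NV_j=w_j$, where
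$$w_j=\frac{\nabla'\varphi\cdot\nabla'V_j-\big(Q\,(\nabla'\varphi,-1)\cdot\nabla\chi_j\big)\circ\Phi^{-1}}{1+|\nabla'\varphi|^2}.$$
For an interior ball, $\Phi$ is a translation into $\R^N_+$ and $w_j=0$. Put
$$\N_j=[v_j]+[\nabla V_j]+\|\nabla\pr_j\|,\qquad\mathcal E_j=\big\||f|+|G|+|\nabla G|+\ell+|\pr-c_j|\big\|_{L^q(\R\times\Omega_j)}.$$
Insert $(v_j,\pr_j,V_j)$ in \eqref{hs} with coefficients $(S_j,0)$, and call the right-hand sides $f_j,G_j,d_j$. By the chain rule, every error term of top order carries a factor $\nabla\varphi$ or $S-S_j$. The other terms contain at most three derivatives of $\varphi$ and are controlled by $\mathcal E_j$. Hence
$$\|f_j\|+\|\nabla G_j\|+\|\nabla d_j\|+[w_j]\le C\big(r+{\rm osc}_{\Omega_j}S\big)\N_j+C_r\mathcal E_j,$$
with $C$ independent of $r$. By Lemma \ref{l.lift}, $[\nabla\Lambda_0w_j]\le C[w_j]$. We apply Proposition \ref{p.half} to $(v_j,\pr_j,V_j-\Lambda_0w_j)$, and fix $r$ so small that the term with $\N_j$ is absorbed. Denoting by $\PP_+$ the Helmholtz projection of $\R^N_+$, we obtain
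\begin{equation}\label{local}
\N_j\le C\big(\mathcal E_j+\|(I-\PP_+)D_tv_j\|\big).
\end{equation}

\emph{Step 2: the nonlocal terms.} We claim that for almost every $t$
\begin{equation}\label{nonlocal}
\sum_j\Big(\|\pr-c_j\|^q_{L^q(\Omega_j)}+\|(I-\PP_+)D_tv_j\|^q_{L^q(\R^N_+)}\Big)\le C\big(\|f\|_{L^q}+|\T|_\partial\big)^q.
\end{equation}
We argue by duality, with finitely many $j$ at a time. Let $e_j\in L^{q'}(\Omega_j)$ have mean zero, with $\sum\|e_j\|^{q'}_{L^{q'}}\le1$. Bogovskii's operator \cite[Section III.3]{Ga} gives $b_j\in W_0^{1,q'}(\Omega_j)$ with $\dv b_j=e_j$ and $\|\sum b_j\|_{W^{1,q'}}\le C$. By Lemma \ref{l.P},
$$\Big|\sum_j\langle\pr-c_j,e_j\rangle\Big|=\Big|\Big\langle(I-\PP)\Div\T,\sum_jb_j\Big\rangle\Big|\le C|\T|_\partial.$$
Next let $\sum\|\nabla\psi_j\|^{q'}_{L^{q'}(\R^N_+)}\le1$, and let $\widetilde\psi_j$ be $\psi_j\circ\Phi$ minus its mean over $\Omega_j$. The field $D_tu\in J_q$ is orthogonal to $\nabla(\chi_j\widetilde\psi_j)$, so
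$$\sum_j\langle D_tv_j,\nabla\psi_j\rangle=\sum_j\langle D_tu,\chi_j\nabla\widetilde\psi_j\rangle=-\Big\langle f+\PP\Div\T,\sum_j\widetilde\psi_j\nabla\chi_j\Big\rangle.$$
The last sum is bounded in $W^{1,q'}$ by the Poincar\'e inequality. Lemma \ref{l.P} now gives \eqref{nonlocal}.

\emph{Step 3: conclusion.} We sum the $q$-th powers of \eqref{local} and use \eqref{nonlocal} and \eqref{lot}. If $\N$ is the left-hand side of \eqref{apriori}, we get
$$\N\le C\big(\|(f,G)\|_{L^q(\R;X_0)}+\eps\N+C_\eps\|U\|_{L^q(\R;X_0)}\big).$$
By Young's inequality $\gamma\|U\|_{L^q(\R;X_0)}\le\|D_tU\|_{L^q(\R;X_0)}$. So \eqref{apriori} follows by choosing first $\eps$ and then $\gamma_0$. For $z=1$ we may take $\kappa_0=K_0$ in Proposition \ref{p.half}, which gives the stated dependence of $C$.
\end{proof}

\subsection{Proof of Theorem \ref{t.res}}

\emph{Step 1: invertibility.} Apply \eqref{apriori} to $e^{i\tau t}\psi(\eps t)U$, with $U\in X_1$ and $\psi\in C_c^\infty(\R)$, and let $\eps\to0$. This gives
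\begin{equation}\label{resolvent}
|\lambda|\|U\|_{X_0}+\|U\|_{X_1}\le C\|(\lambda+\A)U\|_{X_0}\qquad\text{if }{\rm Re}(\bar z\lambda)\ge\gamma_0,
\end{equation}
uniformly for the coefficients $(\vartheta S,\vartheta\ba)$. For $\vartheta=0$ the operator $\A$ splits into the Stokes operator and the Neumann Laplacian. Under ($\Omega$), the operator $\PP\Delta$ with domain $J_q\cap W^{2,q}\cap W^{1,q}_0$ generates an analytic semigroup on $J_q$ \cite{GHHS}. Together with elliptic theory for the Neumann problem, this shows that $\lambda+\A\colon X_1\to X_0$ is invertible for $\vartheta=0$ and large real $\lambda$. By the method of continuity in $\vartheta$ and $\lambda$, it is invertible for $\vartheta=1$ in the whole half-plane of \eqref{resolvent}. Since $X_0$ is reflexive, \eqref{resolvent} also implies that $X_1$ is dense.

\emph{Step 2: $\mathcal R$-boundedness.} Lemma \ref{l.extra} applies to $B=\bar z\A+\gamma_0$. In a UMD space, maximal regularity implies that $\{\lambda'(\lambda'+B)^{-1}\mid{\rm Re}\,\lambda'\ge0\}$ is $\mathcal R$-bounded \cite[Theorem 4.2]{W}. For $\lambda=z(\gamma_0+\lambda')$ we have
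$$\lambda(\lambda+\A)^{-1}=\lambda'(\lambda'+B)^{-1}+\gamma_0B^{-1}\big(I-\lambda'(\lambda'+B)^{-1}\big).$$
So this family is $\mathcal R$-bounded on the half-plane of \eqref{resolvent}. If $\pi/2-\theta<\alpha<\pi/2-\omega$, the two half-planes with $z=e^{\pm i\alpha}$ cover $\Sigma_{\theta,r}$ for large $r$.

\emph{Step 3: optimality.} Let $0<\theta<\omega$. Choose $x_0\in\Omega$ with $\sigma=\kappa(S(x_0))>\tan\theta$, and let $v,n$ realize this maximum. Write $S_nv=S(x_0)(v\otimes n)$. By maximality, $S_n^*S_nv-\sigma^2v$ is parallel to $n$. Take $0\ne\psi\in C_c^\infty(\R^N)$ and $\psi_k(x)=\psi(k^{1/2}(x-x_0))e^{ikn\cdot x}$, and set
$$u_k=\frac1{ik}\Div\big(\psi_k(v\otimes n-n\otimes v)\big),\qquad Q_k=\frac{\psi_k}{k\sigma}S_nv,\qquad\lambda_k=k^2(-1+i\sigma).$$
For large $k$ we have $U_k=(u_k,Q_k)\in X_1$, $\lambda_k\in\Sigma_{\theta,r}$ and $\|U_k\|_{X_0}\ge c\|\psi_k\|_{L^q}$.

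In $(\lambda_k+\A)U_k$ we may freeze $S$ at $x_0$, drop $\ba$ and replace $\nabla$ by $ikn$, with an error $o(k^2)\|\psi_k\|_{L^q}$ in $X_0$. For the terms containing $\nabla S$ this follows from \eqref{lot}. The second component then vanishes. The first is a multiple of $\PP(k^2\psi_kn)$, which has the size of the error because $\PP\nabla\psi_k=0$. Thus $\|(\lambda_k+\A)U_k\|_{X_0}=o(|\lambda_k|)\|U_k\|_{X_0}$, which excludes a uniform bound.\qed

\section{$L^p$-$L^q$ maximal regularity}
\subsection{Initial and boundary data}

\begin{lem}\label{l.data}
For admissible data there is $U_*=(u_*,Q_*)\in\E_\infty$, with $u_*(t)\in J_q$, which satisfies the initial and boundary conditions of \eqref{lin} and $\|U_*\|_{\E_\infty}\le C\,\mathcal I(u_0,Q_0,h,H)$.
\end{lem}
\begin{proof}
By the trace method of real interpolation \cite[Section 3.4]{PS}, $B^{k+s}$ is the space of initial values of $\E^k_\infty$. Likewise $B^s_0$ is the space of initial values of the elements of $\E^0_\infty$ that vanish on $\partial\Omega$. So we can choose, with controlled norms, $v\in\E^0_\infty$, $V\in\E^1_\infty$, and $w_1,w_2\in\E^0_\infty$ vanishing on $\partial\Omega$, such that
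$$v(0)=u_0,\quad V(0)=Q_0,\quad w_1(0)=h(0)-u_0,\quad w_2(0)=H(0)-\nu\cdot\nabla Q_0.$$
By Lemma \ref{l.P}, $e=h-\PP v-w_1$ is in $\E^0_\infty$. It vanishes at $t=0$ and is tangential on $\partial\Omega$. We set
$$u_*=\PP v+\Div\Lambda(e\otimes\nu-\nu\otimes e),\qquad Q_*=V+\Lambda(H-\nu\cdot\nabla V-w_2).$$
The divergence of an antisymmetric matrix in $W^{1,q}_0$ belongs to $J_q$, by approximation with test functions. On $\partial\Omega$, the second term of $u_*$ equals $e-(e\cdot\nu)\nu=e$. The remaining properties follow from Lemma \ref{l.lift}.
\end{proof}

\subsection{Linear evolution problem}

\begin{proof}[Proof of Theorem \ref{t.max}]
Let $\gamma_0$ be given by Proposition \ref{p.apriori} with $z=1$, and let $U_*$ correspond to $(u_0,Q_0,e^{-\gamma t}h,e^{-\gamma t}H)$ in Lemma \ref{l.data}. For $\widetilde U=e^{-\gamma t}(u,Q)-U_*$, the system \eqref{lin} is equivalent to
$$\widetilde U'+(\A+\gamma)\widetilde U=F,\qquad\widetilde U(0)=0,\qquad\nabla\pr=(I-\PP)(f+\Div\T),$$
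where $F\in L^p_\mu(\R_+;X_0)$ is bounded by the data. By \eqref{apriori} and \eqref{resolvent}, Lemma \ref{l.extra} applies to $B=\A+\gamma$. Finally, \eqref{resolvent} with $\lambda=\gamma$ bounds $\gamma\|\widetilde U\|_{X_0}+\|\widetilde U\|_{X_1}$ by $C\|B\widetilde U\|_{X_0}$.
\end{proof}

\begin{rem}\label{r.unif}
If $u_0,Q_0,h,H$ vanish and $T\le1/\gamma_0$, extending $(f,G)$ by zero gives
$$\|(u,Q)\|_{\E_T}\le K\|(f,G)\|_{\F^0_T\times\F^1_T}.$$
Here $K$ is independent of $T$. It depends on $S$ only through a bound for $\|S\|_{L^\infty}$ and a modulus of continuity.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t.half}]
Let $z=1$, $\gamma>0$ and $0<\delta\le\gamma^{1/2}$. We give $X_0$ the norm $|U|_\delta=\|u\|_{L^q}+\|\nabla Q\|_{L^q}+\delta\|Q\|_{L^q}$, and put $|U|_2=\|(\nabla^2u,\nabla^3Q,\ba\nabla Q)\|_{L^q}$. For $U$ as in Proposition \ref{p.apriori} we have $d=0$ and $(I-\PP)D_tu=0$. Proposition \ref{p.half}, the first estimate in \eqref{heat} and the inequality $\gamma^{1/2}\|\nabla u\|\le C[u]$ give
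$$\big\||D_tU|_\delta+|U|_2\big\|_{L^q(\R)}\le C\big\||(D_t+\A)U|_\delta\big\|_{L^q(\R)},$$
with $C$ independent of $\gamma$ and $\delta$. As in Section 3.3, it follows that $\lambda+\A$ is invertible for ${\rm Re}\,\lambda>0$, and that
$$|\lambda||U|_\delta+|U|_2\le C|(\lambda+\A)U|_\delta\qquad\text{if }{\rm Re}\,\lambda\ge\delta^2.$$
So the previous proof works for every $\gamma>0$. Moreover, in the norm $|\cdot|_\delta$, Lemma \ref{l.extra} applies to $\A+\gamma$ with $K$ independent of $\gamma$ and $\delta$. For zero initial and boundary data we obtain
$$\big\|e^{-\gamma t}(|\partial_tU|_\delta+|U|_2)\big\|_{L^p_\mu(0,T)}\le C\big\||(\PP f,G)|_\delta\big\|_{L^p_\mu(0,T)}.$$
We let $\delta\to0$ and then $\gamma\to0$. The pressure is estimated by $\nabla\pr=(I-\PP)(f+\Div\T)$.
\end{proof}

\section{Proof of Theorems \ref{t.loc} and \ref{t.glob}}
\subsection{Nonlinear estimates}

We assume $2/p+N/q<3$ and $s\ge N/q-1$. For $0\le\alpha<1-1/p$, H\"older's inequality gives
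\begin{equation}\label{holder}
\int_0^t(t-\sigma)^{-\alpha}|w(\sigma)|\,d\sigma\le Ct^{s/2-\alpha}\|w\|_{L^p_\mu(0,t)}.
\end{equation}

\begin{lem}\label{l.nl}
Let $T\le1$. The following hold with $C$ independent of $T$.
\begin{enumerate}
\item If $V\in\E^1_T$ and $V(0)\in BUC$, then $V\in C([0,T];BUC)$ and
$$\sup_t\|V\|_{L^\infty}\le C\big(\|V(0)\|_{L^\infty}+\|V\|_{\E^1_T}\big).$$
\item With $\langle Z\rangle=\|Z\|_{\E^0_T}+\|Z(0)\|_{B^s}$,
$$\big\||Z_1||\nabla Z_2|\big\|_{\F^0_T}\le C\langle Z_1\rangle^{2/3}\|Z_1\|_{\F^2_T}^{1/3}\,\langle Z_2\rangle^{1/3}\|Z_2\|_{\F^2_T}^{2/3}.$$
\end{enumerate}
\end{lem}
\begin{proof}
By Stein's extension operator \cite[Chapter VI]{St} we may assume $\Omega=\R^N$.

For the first point, write
$$V(t)=e^{t\Delta}V(0)+\int_0^te^{(t-\sigma)\Delta}F(\sigma)\,d\sigma,\qquad F=(\partial_t-\Delta)V\in\F^1_T.$$
Our assumptions allow us to choose $\alpha>0$ with $(N/q-1)/2\le\alpha\le s/2$ and $\alpha<1-1/p$. By the Sobolev embedding, $\|e^{t\Delta}F\|_{L^\infty}\le Ct^{-\alpha}\|F\|_{W^{1,q}}$ for $t\le1$. The bound follows from \eqref{holder}, and the continuity by approximating $F$ with smooth functions.

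For the second point, the trace theorem gives $\sup_t\|Z(t)\|_{B^s}\le C\langle Z\rangle$, and $B^s\subset B^{-1}_{\infty,\infty}$. We use the refined Sobolev inequality in the manner of \cite{GMO}. Let $b=\|Z(t)\|_{B^s}$, and let $m$ be the maximal function of $(1-\Delta)Z(t)$. The Littlewood-Paley blocks satisfy
$$|\Delta_jZ|\le C\min(2^jb,2^{-2j}m),\qquad|\nabla\Delta_jZ|\le C\min(2^{2j}b,2^{-j}m).$$
Summing in $j$, we get $|Z|\le Cb^{2/3}m^{1/3}$ and $|\nabla Z|\le Cb^{1/3}m^{2/3}$. We conclude by H\"older's inequality and the maximal theorem.
\end{proof}

\subsection{Proof of Theorem \ref{t.loc}}

Let $U_*=(u_*,Q_*-Q_\infty)$ be given by Lemma \ref{l.data}. By Lemma \ref{l.nl}, $Q_*(t)\to Q_0$ uniformly as $t\to0$. For $\delta\in(0,1)$, extending and mollifying $Q_0$ gives $\widehat Q\in W^{1,\infty}$ with $\|\widehat Q-Q_0\|_{L^\infty}\le\delta$. The maps $\widehat S=S(\widehat Q)$ have a bound and a modulus of continuity independent of $\delta$. So Remark \ref{r.unif} holds for the coefficients $(\widehat S,0)$ with $K$ \emph{independent of $\delta$}, provided $T\le T_\delta$.

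The system \eqref{BE} is \eqref{lin} with these coefficients and with
\begin{align*}
f&=-(u\cdot\nabla)u-\Div\big[(S(Q)-\widehat S)^*\Delta Q-S(Q)^*g(Q)+\nabla Q\odot\nabla Q\big],\\
G&=-(u\cdot\nabla)Q+(S(Q)-\widehat S)\nabla u-g(Q).
\end{align*}
Let $Z=(u,Q-Q_\infty,\nabla Q)$. Since $g(Q_\infty)=0$, each component of $f$, $G$ and $\nabla G$ is a finite sum of terms of the following types, where $\Phi$ denotes a polynomial:
$$\text{(i) }(S(Q)-\widehat S)\nabla^kZ,\ k=1,2;\qquad\text{(ii) }\Phi(Q)Z\nabla Z;\qquad\text{(iii) }\Phi(Q)Z\ \text{ or }\ \nabla\widehat S\,\nabla Z.$$
We look for $(u,Q-Q_\infty)=U_*+\widetilde U$, with $\widetilde U$ in the set
$$Y_\rho=\{\widetilde U\in\E_T\mid\widetilde U(t)\in X_1\text{ a.e.},\ \widetilde U(0)=0,\ \|\widetilde U\|_{\E_T}\le\rho\},\qquad\rho\le1.$$
Let $\mathcal T\widetilde U$ be the solution of \eqref{lin}, with the given initial and boundary data and with $f,G$ evaluated at $U_*+\widetilde U$, minus $U_*$. Below, $C$ may depend on the data but not on $\delta,\rho,T$, and $o(1)$ refers to $T\to0$. On $Y_\rho$, Lemma \ref{l.nl} gives
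$$\|Q-\widehat Q\|_{L^\infty}\le\delta+C\rho+o(1),\qquad\langle Z\rangle\le C,\qquad\|Z\|_{\F^2_T}\le C\rho+o(1).$$
For two elements of $Y_\rho$ at distance $e$ in $\E_T$, the same lemma, Hardy's inequality and interpolation give
$$\|Q_1-Q_2\|_{L^\infty}+\langle Z_1-Z_2\rangle\le Ce,\qquad\|Z_1-Z_2\|_{\F^1_T}\le CT^{1/2}e.$$
Hence, as maps from $Y_\rho$ to $\F^0_T$, the terms (i), (ii), (iii) have Lipschitz constants at most
$$C(\delta+\rho)+o(1),\qquad C\rho^{1/3}+o(1),\qquad C\rho+C_\delta T^{1/2}+o(1),$$
respectively. We fix $\delta$ and $\rho$ small, and then $T$ small, so that $\mathcal T$ has Lipschitz constant at most $1/2$. Now $\mathcal T0$ solves the linear problem with zero initial and boundary data and with a fixed right-hand side in $\F^0_1\times\F^1_1$. So $\|\mathcal T0\|_{\E_T}=o(1)$. For small $T$, the map $\mathcal T$ is therefore a contraction of $Y_\rho$ into itself, and its fixed point solves \eqref{BE}.

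Any other solution lies in $U_*+Y_\rho$ on a short time interval, so it coincides with ours there. At a positive time the traces of a solution are admissible with $\mu=1$, and the argument can be repeated. This proves the uniqueness.\qed

\subsection{Proof of Theorem \ref{t.glob}}

\emph{Step 1: estimates uniform in time.} Since $q<N$, the H\"older and Sobolev inequalities give
\begin{equation}\label{sob}
\||Z|\,w\|_{L^q}\le C\|Z\|_{L^N}\|\nabla w\|_{L^q},\qquad w\in W^{1,q}.
\end{equation}
Applying this twice, $\||Z|^3\|_{L^q}\le C\|Z\|_{L^N}^2\|\nabla^2Z\|_{L^q}$. In $\R^N$ we have
$$\|e^{t\Delta}F\|_{L^N}\le Ct^{-s/2}\|F\|_{L^q},\qquad\|e^{t\Delta}F\|_{L^\infty}\le Ct^{-s/2}\|\nabla F\|_{L^q}.$$
We extend functions by a higher order reflection, and use Duhamel's formula and \eqref{holder} with $\alpha=s/2$. For $Z\in\E^0_T$ and $Y\in\E^1_T$ this yields, with $C$ independent of $T$,
\begin{equation}\label{duh}
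\begin{aligned}
\sup_t\|Z\|_{L^N}&\le C\big(\|Z(0)\|_{L^N}+\|(\partial_tZ,\nabla^2Z)\|_{\F^0_T}\big),\\
\sup_t\|Y\|_{L^\infty}&\le C\big(\|Y(0)\|_{L^\infty}+\|(\partial_t\nabla Y,\nabla^3Y)\|_{\F^0_T}\big).
\end{aligned}
\end{equation}
If $\Phi$ is smooth and $\Phi(0)=0$, the chain rule and \eqref{sob} give
\begin{equation}\label{chain}
\|\Phi(Y)\|_{\E^1_T}\le C\|Y\|_{\E^1_T},
\end{equation}
where $C$ depends on bounds for $\sup_t\|Y\|_{L^\infty}$ and $\sup_t\|\nabla Y\|_{L^N}$.

\emph{Step 2: a change of unknown.} We flatten the manifold of equilibria, as in \cite{PSZ}. Let $\ba=g'(Q_\infty)$, and let $\Pi$ be the orthogonal projection onto its range. Near $Q_\infty$ the manifold is a graph $\{Q_\infty+y+\psi(y)\mid y\in\ker\ba\}$, where $\psi$ takes values in the range of $\ba$, $\psi(0)=0$ and $\psi'(0)=0$. As long as $|Q-Q_\infty|$ is less than a small fixed $\rho$, we define $Y$ by
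$$Q=\Psi(Y):=Q_\infty+Y+\psi((I-\Pi)Y).$$
The map $g\circ\Psi$ vanishes on $\ker\ba$. Hence $g(\Psi(Y))=\ba Y+R(Y)\Pi Y$ with $R$ smooth and $R(0)=0$.

After multiplying the equation for $Q$ by $\Psi'(Y)^{-1}$, we see that $(u,\pr,Y)$ solves \eqref{lin} with coefficients $(S(Q_\infty),\ba)$, with $h=H=0$, and with
\begin{align*}
f&=-(u\cdot\nabla)u+\Div\big[R_1(Y)\Delta Y+R_2(Y)\Pi Y+\Phi_1(Y)(\nabla Y,\nabla Y)\big],\\
G&=-(u\cdot\nabla)Y+R_3(Y)\nabla u+R_4(Y)\Pi Y+\Phi_2(Y)(\nabla Y,\nabla Y).
\end{align*}
All the coefficients are smooth, and $R_i(0)=0$. With $Z=(u,\nabla Y)$ it follows that
\begin{equation}\label{fG}
|f|+|\nabla G|\le C|Y|\big(|\nabla^2Z|+|\Pi\nabla Y|\big)+C|Z|\big(|\nabla Z|+|Z|^2+|\Pi Y|\big).
\end{equation}

\emph{Step 3: continuation.} Let $T_*$ be the maximal existence time. Let $T<T_*$ be such that $\|Q-Q_\infty\|_{L^\infty}<\rho$ on $[0,T]$. By \eqref{duh} and \eqref{chain} we have $Y\in\E^1_T$, and we put
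$$\N(T)=\|(\partial_tZ,\nabla^2Z,\Pi\nabla Y)\|_{\F^0_T}.$$
Let $U_*=(u_*,Q_*-Q_\infty)$ be given by Lemma \ref{l.data}, and let $Y_*=\Psi^{-1}(Q_*)$. By \eqref{duh} and \eqref{chain}, $Y_*$ is well defined and $\|(u_*,Y_*)\|_{\E_\infty}\le C\eps$. We apply Theorem \ref{t.half} to $(u-u_*,Y-Y_*)$, which has zero initial and boundary data. Using \eqref{fG}, \eqref{sob} and \eqref{duh}, we obtain
$$\N\le C\eps+C(\eps+\N)(1+\eps+\N)\N.$$
The function $\N$ is continuous and $\N(0+)=0$. So for small $\eps$ we have $\N\le2C\eps$, and \eqref{duh} gives
$$\|Z(t)\|_{L^N}+\|Y(t)\|_{L^\infty}\le C'\eps.$$
In particular $\|Q-Q_\infty\|_{L^\infty}\le\rho/2$, so these bounds hold on all of $[0,T_*)$.

Suppose $T_*<\infty$. Integrating $\partial_tZ$ in time shows that $Z\in\E^0_{T_*}$. The equation for $Y$ and \eqref{sob} give $\|\partial_tY\|_{L^q}\le C(\|Y\|_{L^q}+\|\nabla Z\|_{L^q})$, so $Y\in\E^1_{T_*}$ by Gronwall's lemma. By \eqref{chain}, $(u,Q-Q_\infty)\in\E_{T_*}$. Its value at $T_*$ is admissible with $\mu=1$, and Theorem \ref{t.loc} extends the solution. This is a contradiction, so $T_*=\infty$.

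Finally, consider the Duhamel formulas behind \eqref{duh}. Their free terms tend to $0$ as $t\to\infty$, because $Z(0)\in L^N$ and $Y(0)\in L^q$. The integral terms tend to $0$ when the forcing has bounded support in time. By \eqref{holder} and $\N(\infty)<\infty$, they do so in general. Hence $\|Z(t)\|_{L^N}+\|Y(t)\|_{L^\infty}\to0$.\qed

\end{document}
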